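# Collapse of the Splitting of Delocalized States in a Weakly Coupled Double-Layer System

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two tunnel-coupled layers with independent smooth random potentials in a strong magnetic field, when the tunnel integral $t$ is too small to make the crossings of equipotentials adiabatic. The system is represented by a network of percolation hulls, with all quantum interference retained. We prove that the states are localized once their distance $|E|$ from the center of the Landau level exceeds $tR_c/l+\Gamma l^2/R_c^2$ by a logarithmic factor. Here $\Gamma$ is the width of the level, $R_c$ is the correlation radius, and $l$ is the magnetic length. Hence the known plateau in the splitting of the delocalized states ends at $t\sim\Gamma l/R_c$. We also prove that, outside this window, the conductance between large equipotentials of different layers is $(tR_c/lE)^2$ up to logarithms. Thus $tR_c/l$ is the energy scale at which the layers mix, and the earlier estimate for weak coupling omits the dominant process. A lower bound on the splitting itself is not obtained.

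## I. Introduction

Gramada and Raikh [1], prompted by the simulations of Sørensen and MacDonald [2], considered how the delocalized states of a double layer move with the tunnel integral $t$. For smooth and independent potentials, equipotentials of different layers cross. They found that an electron passes a crossing without changing its layer with probability

$$
\mathcal P=\exp\left(-\frac{2\pi t^2}{e^2l^2\,|\boldsymbol{\mathcal E}_1\times\boldsymbol{\mathcal E}_2|}\right),\tag{1}
$$

where $\mathcal E_{1,2}\sim\Gamma/eR_c$ are the local fields. For $\Gamma l/R_c\ll t\ll\Gamma$ almost every crossing switches the layer. The delocalized states then lie at $\pm E_c$, and $E_c(t)$ has a plateau of height $\sim\Gamma$.

For weaker coupling Ref. [1] offers only a plausibility argument. It discards the ordinary crossings, keeps the rare points where two equipotentials touch, and arrives at

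$$
E_c^{(1)}\sim\Gamma\left(\frac{\Gamma}{t}\right)^{3/14}\left(\frac{l}{R_c}\right)^{6/7},\qquad \Gamma\left(\frac{l}{R_c}\right)^{4/3}<t<\Gamma\frac{l}{R_c}.\tag{2}
$$

It was therefore not established where the plateau ends, or what follows it.

The closest later work is that of Chalker, Ortuño and Somoza [3] on the *spin* quantum Hall bilayer. They noted that two hulls of size $\xi$ and dimension $7/4$ meet about $\xi^{3/2}$ times. A switching probability $p$ should then matter when $p\,\xi^{3/2}\sim1$. In that symmetry class the averaged conductance is given exactly by classical paths [4].

For ordinary electrons no such mapping is known, and resonances threaten this count. A large loop crosses $\xi^{7/4}$ small loops and resonates with a fraction $\sqrt p$ of them. At $p\,\xi^{3/2}\sim1$ this makes $p^{-2/3}$ resonances. The localization proofs for networks in Refs. [5,6] treat small perturbations of orbits of bounded length and do not reach this regime. In the present paper we show that the count nevertheless governs the quantum problem.

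We use a network of the Chalker–Coddington type [7] built on the equipotentials themselves. Each layer is a honeycomb lattice whose mesh stands for $R_c$. The second lattice is a translate of the first, placed so that their edges cross transversally and away from the vertices. The unit of length is ten hexagon diameters.

A hexagon of layer $j$ is black (potential below $E$) with probability $1/2+\varepsilon_j$, independently of the others. Without a bias, $\varepsilon_1=\varepsilon_2\sim E/\Gamma$. The edges between black and white, directed with black on the left, form closed loops. Vertices and intersections of the two lattices divide the edges into segments, and the segments lying on loops are the links.

There are two kinds of nodes. A *crossing* is an intersection of loops from different layers. A *saddle* is an edge that lies on no loop, although both of its ends do. At a node the incoming links $x,y$ are scattered into their continuations $x^+,y^+$ along the loops by the matrix

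$$
\begin{pmatrix}\sqrt{1-u^2}&-ue^{-i\theta}\\ ue^{i\theta}&\sqrt{1-u^2}\end{pmatrix}.\tag{3}
$$

Here $u=\lambda$ at a crossing, where $x$ denotes the link of the first layer, and $u=\tau$ at a saddle. Elsewhere $x$ passes into $x^+$ with amplitude one. Each link then contributes a phase $e^{i\phi_x}$. This defines a unitary operator $U$.

All phases, amplitudes and colors are independent, and the phases are uniform. The $\theta$'s could be absorbed into the $\phi$'s, but it is convenient to keep them. The distributions of $\lambda,\tau\in[0,1]$ are arbitrary, and we set

$$
p=\langle\lambda^2\rangle,\qquad \delta=\langle\tau^{1/2}\rangle .\tag{4}
$$

In particular, nodes with $\lambda\sim1$ are allowed, and they represent the touching points of Ref. [1]. The density of crossings is proportional to $|\boldsymbol{\mathcal E}_1\times\boldsymbol{\mathcal E}_2|$, so small angles do not spoil the average of $1-\mathcal P$. A saddle transmits within an energy interval $\Gamma l^2/R_c^2$ [8]. The physical values are therefore

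$$
p\sim\left(\frac{tR_c}{\Gamma l}\right)^2,\qquad \delta\sim\left(\frac{l}{R_c}\right)^2 .\tag{5}
$$

As usual, the passage from the continuum to the network is a modeling assumption. The statements below are proved for the network.

Introduce

$$
w=\sqrt p+\delta,\qquad \Lambda=\ln\frac1w,\qquad \varepsilon=\min_j|\varepsilon_j|,\qquad \xi=\varepsilon^{-4/3},\qquad L=\xi\Lambda^4 .\tag{6}
$$

Throughout, $w$ is smaller than an absolute constant, and

$$
\varepsilon\ge w\Lambda^a\tag{7}
$$

with a sufficiently large absolute constant $a$. The letters $C$ and $b$ denote positive constants, independent of $a$, that may change from line to line.

Our first result is that under condition (7) the time-averaged transition probability obeys

$$
(1-z^2)\sum_{n\ge0}z^{2n}\big\langle|U^n(y,x)|^2\big\rangle\le C\Lambda\exp\left(-\frac{|x-y|}{5\xi\Lambda^4}\right)\tag{8}
$$

for all $0\le z<1$. (Matrix elements are set to zero on segments that are not links.) The electron is thus localized, on the scale of a single equipotential up to logarithms. By Eq. (5), every delocalized state of the unbiased system satisfies

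$$
|E_c|\lesssim\left(t\,\frac{R_c}{l}+\Gamma\frac{l^2}{R_c^2}\right)\ln^a\frac1w .\tag{9}
$$

The second result shows that the scale $tR_c/l$ is not an artifact of the estimates. Take as a sample the loops that meet a disc of radius $L$, keeping only the nodes between them. Attach a point contact [9] to one loop in each layer, and let $g$ be the transmission probability between the contacts. In addition to (7), assume that $|\varepsilon_1|=|\varepsilon_2|\le1/4$, that $\delta\le\sqrt p$, and that the median of $\lambda^2$ is at least $p/10$. Then

$$
\Lambda^{-C}\frac{p}{\varepsilon^2}\le g\le\Lambda^{C}\frac{p}{\varepsilon^2},\qquad \frac{p}{\varepsilon^2}\sim\left(\frac{tR_c}{lE}\right)^2,\tag{10}
$$

in the following sense.

- Outside a set of colorings of probability $e^{-b\Lambda^2}$, and for any placement of the contacts, the upper bound holds with probability at least $1-C/\Lambda$ over the phases and amplitudes.
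- For a set of colorings of probability at least $b$, there are two loops of diameter at least $\xi$ for which the lower bound holds with probability at least $1/20$, wherever the contacts are placed on them.

The resonances are harmless for a geometrical reason. A small loop can transfer the electron between two larger loops only where these come close to each other, and such places are rare. We count them in Sec. II and sum over all transfers in Sec. III. Sections IV and V derive Eqs. (8) and (10), and Sec. VI discusses the consequences.

## II. Encounters of equipotentials

We use two published facts about site percolation on the triangular lattice. Put $\xi_j=|\varepsilon_j|^{-4/3}\le\xi$. An *arm* is a path of hexagons of one color across an annulus.

(i) For radii $1\le r_1<r_2\le\xi_j$, two arms of opposite colors occur with probability at most $C(r_1/r_2)^{1/4}$. Four arms of alternating colors occur with probability at most $C(r_1/r_2)^{5/4}$. If $|\varepsilon_j|\le1/4$, a given edge lies on a loop reaching the distance $\xi_j$ with probability at least $b\,\xi_j^{-1/4}$. The exponents are from Ref. [10], the bounds up to constants from Ref. [11], and their extension off criticality from Refs. [12,13].

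(ii) For $r\ge1$, an arm of the minority color between the radii $r$ and $2r$ has probability at most $\min(1-b,\,Ce^{-br/\xi_j})$. The probability of $k$ disjoint such arms is at most $(1-b)^k$ [13].

Disjoint annuli are independent, so (ii) extends the upper bounds in (i) to all $r_2$.

Consider two kinds of events in an annulus. Either loops of both layers cross it ($\sigma=1/2$), or four disjoint pieces of loops of a given layer cross it ($\sigma=5/4$). The first event requires two arms in each layer, and the second requires four alternating arms. In both cases

$$
\text{Prob}\le C\,(r_1/r_2)^\sigma .\tag{11}
$$

Divide the plane into squares of side $r=1,2,4,\dots$. Call an $r$-square *$\rho$-marked* if the event occurs between the radii $3r$ and $\rho$ around its center. For $\rho\le3r$ every square is marked. Let $N$ be the number of $\rho$-marked squares centered in a given disc of radius $\rho\ge r$. Then

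$$
\big\langle N(N-1)\cdots(N-m+1)\big\rangle\le\left[Cm^4(\rho/r)^{2-\sigma}\right]^m .\tag{12}
$$

Estimates of this type are standard [14], and we give a short proof.

Take $m$ distinct centers and build their minimal spanning tree by repeatedly joining the two nearest clusters. This produces $2m-1$ clusters $v$, counting single points. Let $r_v$ be the length of the edge that creates $v$, with $r_v=r$ for a point. Let $R_v$ be the length of the edge that joins $v$ to another cluster, with $R_v=2\rho$ for the last cluster. Around one point of $v$ draw the annulus with radii $3mr_v$ and $R_v/4$.

These annuli are separated from each other. Indeed, disjoint clusters $v,v'$ are at least $\max(R_v,R_{v'})$ apart. If $v'$ is a proper part of $v$, then $R_{v'}\le r_v$, while $v$ has diameter at most $(m-1)r_v$. The annulus of $v'$ then lies well inside the hole of the annulus of $v$.

If all $m$ squares are marked, the event occurs in each annulus. By (11), which holds trivially for an empty annulus, this has probability at most

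$$
\prod_v C\left(\frac{12m\,r_v}{R_v}\right)^\sigma\le(Cm^{5/2})^m\left(\frac r\rho\right)^\sigma\prod_{\text{edges }e}\left(\frac r{|e|}\right)^\sigma .
$$

We used the fact that each edge appears once as an $r_v$ and twice as an $R_v$. There are at most $m^m$ labeled trees. The sum over the position of the root gives $C(\rho/r)^{2-\sigma}$, and so does the sum over each edge. This proves (12).

Let $D$ be the least power of two not smaller than $\xi\Lambda^2$. Fix a disc of radius $L$ and consider the loops that meet it. We call the coloring *regular* if three conditions hold.

(a) All these loops have diameter at most $D$.

(b) For $r\le D$, each $r$-square meets at most $\Lambda^3$ of them with diameter above $r/2$.

(c) For all powers of two $r\le\rho\le D$, and all discs of radius $\rho$ centered at integer points of the concentric disc of radius $2L$, one has $N\le\Lambda^9(\rho/r)^{2-\sigma}$.

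Regularity depends only on the colors within the radius $3L$. It fails with probability at most $e^{-b\Lambda^2}$. To see this, note that $\xi\le w^{-4/3}$, so there are at most $w^{-C}=e^{C\Lambda}$ squares and discs to examine. Condition (a) follows from the exponential bound in (ii). For (b), cover the square by discs of radius $r/16$. Any $k$ of the loops that meet one such disc produce $k$ disjoint minority arms out to the radius $r/8$, and (ii) applies. (For $r<16$ the number of loops is bounded.) Condition (c) follows from (12) with $m=\lceil\Lambda^2\rceil$ and Markov's inequality.

We shall need to cut the loops at up to three points. The resulting arcs and the uncut loops are called *curves*. The *size* of a curve is the least power of two that is at least one and at least its diameter. For a regular coloring, take two distinct curves and let $d$ be the smaller of their sizes. Then, for any cuts,

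$$
\#\{r\text{-squares within distance } r\text{ of both}\}\le\Lambda^C\max(1,d/r)^{2-\sigma},\tag{13}
$$

with $\sigma=1/2$ for different layers and $\sigma=5/4$ for the same layer.

This is evident when $d/r$ is bounded. Otherwise, take a square counted in (13). Let $\rho$ be the largest power of two that exceeds neither $d/8$ nor the distance from its center to the cuts. Each curve enters the disc of radius $3r$ around the center and leaves the disc of radius $\rho$ in both directions. Hence the square is $\rho$-marked.

Squares with $\rho=d/8$ lie near the smaller curve, and those with smaller $\rho$ lie within $2\rho$ of a cut. For each $\rho$, their centers are therefore covered by a bounded number of discs of radius $\rho$. Only a bounded number of squares lie within $r$ of a cut. Summing (c) over $\rho$ gives (13).

With $r=1$, Eq. (13) shows that two curves share at most $\Lambda^Cd^{3/2}$ crossings or $\Lambda^Cd^{3/4}$ saddles.

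## III. Chains of equipotentials

Let $W=zU$ with $0\le z\le1$, possibly with the columns of a few links deleted, which cuts the loops there. For a finite set of links $\Omega$ put $G_\Omega=(1-W_{\Omega\Omega})^{-1}$. The inverse exists for almost all phases. For $B\subset\Omega$, let $G_\Omega^B$ be its $B\times B$ block.

We work with fractional moments [15] of order $s=1-1/\Lambda$. Denote the trace norm by $\|\cdot\|_1$ and the Hilbert–Schmidt norm by $\|\cdot\|_2$.

Shift all phases on $B$ by a common angle $\phi$, which preserves their distribution. Suppose that $B$ has at most $w^{-C}$ links, and that the shift changes the matrices $X$ and $Y$ at most by overall phase factors. Then

$$
\big\langle\|XG_\Omega^BY\|_1^s\big\rangle_\phi\le C\Lambda\,\|X\|_2^s\,\|Y\|_2^s .\tag{14}
$$

This is a trace-norm version of the boundary-value estimate used in Ref. [16].

To prove it, put $O=\Omega\setminus B$ and eliminate these links:

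$$
G_\Omega^B=(1-e^{i\phi}K)^{-1},\qquad e^{i\phi}K=W_{BB}+W_{BO}G_OW_{OB}.
$$

The matrix $K$ does not depend on $\phi$. It is a contraction, because the contraction $W_{\Omega\Omega}$ maps $f\oplus G_OW_{OB}f$ to $e^{i\phi}Kf\oplus G_OW_{OB}f$.

Normalize $\|X\|_2=\|Y\|_2=1$, and let $Z$ be $X$ stacked on top of $Y^\dagger$. For $|\zeta|<1$ the matrix $H(\zeta)=Z(1-\zeta K)^{-1}Z^\dagger$ satisfies $H+H^\dagger\ge0$. So for $\mu>0$ the function $\ln|\det(1+H/\mu)|$ is harmonic. Its mean over a circle is $\ln\det(1+ZZ^\dagger/\mu)\le2/\mu$. On the other hand,

$$
|\det(1+H/\mu)|^2\ge\det(1+H^\dagger H/\mu^2)\ge2^{\nu(\mu)},
$$

where $\nu(\mu)$ counts the singular values above $\mu$ of the block $X(1-\zeta K)^{-1}Y$. Letting $|\zeta|\to1$ and using Fatou's lemma, we get $\langle\nu(\mu)\rangle\le6/\mu$. Since also $\nu\le|B|$, the left side of (14) is at most

$$
\int_0^\infty s\mu^{s-1}\min(|B|,6/\mu)\,d\mu=\frac{6^s|B|^{1-s}}{1-s}\le C\Lambda .
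$$

We now expand over curves. For $\gamma\subset\Omega$ and $O=\Omega\setminus\gamma$,

$$
(G_\Omega)_{O\gamma}=G_OW_{O\gamma}G_\Omega^\gamma,\qquad (G_\Omega)_{\gamma O}=G_\Omega^\gamma W_{\gamma O}G_O .\tag{15}
$$

Let $\gamma_0$ be a curve disjoint from a set $O$, and let $X$ be independent of the phases on $O$. Iterating the first identity $k_0=\lceil\Lambda\rceil$ times gives

$$
\begin{aligned}
XG_OW_{O\gamma_0}={}&\sum_{k=1}^{k_0-1}\ \sum_{\gamma_1,\dots,\gamma_k}XF_kW_{\gamma_k\gamma_{k-1}}\cdots F_1W_{\gamma_1\gamma_0}\\
&+\sum_{\gamma_1,\dots,\gamma_{k_0}}XG_{O_{k_0}}W_{\gamma_{k_0}\gamma_{k_0-1}}F_{k_0-1}\cdots F_1W_{\gamma_1\gamma_0}.
\end{aligned}\tag{16}
$$

The sums run over chains of *distinct* curves, restricted to $O$. Here $O_i=O\setminus(\gamma_1\cup\dots\cup\gamma_{i-1})$ and $F_i=G_{O_i}^{\gamma_i}$, and matrices are extended by zero where necessary.

The factors to the left of $F_i$ do not contain the phases on $\gamma_i$. We may therefore apply (14) to $\gamma_1$, then to $\gamma_2$, and so on, using $\|\cdot\|_2\le\|\cdot\|_1$. For the last factor of the remainder, we take $B$ to be $\gamma_{k_0}$ together with the links of $O_{k_0}$ on which $X$ acts. Each step leaves a factor $C\Lambda\|W_{\gamma_i\gamma_{i-1}}\|_2^s$.

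Different steps involve different nodes, so the average over the amplitudes factorizes. For two curves with $n$ common nodes, $\langle\|W_{\gamma'\gamma}\|_2^s\rangle$ is at most $(pn)^{s/2}$ if the nodes are crossings, by Jensen's inequality. It is at most $\delta n$ if they are saddles. Now $w^s=ew$. For a regular coloring, Eq. (13) thus bounds the weight of a step by

$$
C\Lambda\big\langle\|W_{\gamma'\gamma}\|_2^s\big\rangle\le\Lambda^C\,w\,d^{3/4},\tag{17}
$$

where $d$ is the smaller size. The weight vanishes unless the curves are within unit distance of each other. Note that $n$ crossings contribute only $\sqrt n$, because a whole curve is averaged at once.

Consider chains of $k\le k_0$ steps between two given curves. Require that at least one end, and all intermediate curves, have size at most $R\le D$. Let $\Sigma_k(R)$ be the total weight of these chains, maximized over the two ends. The central estimate is

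$$
\Sigma_k(R)\le A^{2k-1}\big(wR^{3/4}\big)^k,\qquad A=\Lambda^C .\tag{18}
$$

For $k=1$ this is (17). For $k\ge2$, split the chain at a largest intermediate curve, of size $r\le R$. This curve lies within $2k_0r$ of both ends. Apply (13) to squares whose side is the power of two in $[2k_0r,4k_0r)$. Each of them consists of at most $16k_0^2$ squares of side $r$. By (b), each of the latter meets at most $\Lambda^C$ curves of size $r$. Hence the splitting curve can be chosen in at most $\Lambda^C(R/r)^{3/2}$ ways. By induction,

$$
\begin{aligned}
\Sigma_k(R)&\le\sum_{j=1}^{k-1}\sum_{r\le R}\Lambda^C\left(\frac Rr\right)^{3/2}\Sigma_j(r)\,\Sigma_{k-j}(r)\\
&\le\Lambda^CA^{2k-2}\big(wR^{3/4}\big)^k\sum_{j=1}^{k-1}\sum_{r\le R}\left(\frac rR\right)^{\frac34(k-2)} .
\end{aligned}
$$

The double sum has at most $C\Lambda^2$ terms, and none exceeds one. This proves (18) when $A$ is a sufficiently high power of $\Lambda$. For $k=2$ all scales contribute equally to this bound, so the rarity of encounters just compensates for the abundance of small loops.

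Setting $R=D$, we find that the chains of $k$ steps between any two curves have total weight at most $\eta^k$, where

$$
\eta=\Lambda^C\,\frac w\varepsilon\le\frac1\Lambda .\tag{19}
$$

The last inequality follows from (7). In particular, $\eta^{k_0}\le w^{\ln\Lambda}$ is smaller than any fixed power of $w$.

Finally, take $X=W_{\gamma'O}$ in (16), where $O$ is a union of curves of the sample other than $\gamma$ and $\gamma'$. This gives the indirect coupling $J=W_{\gamma'O}G_OW_{O\gamma}$. In the remainder, the norm of $X$ and the choice of the last curve cost at most $w^{-C}$. Therefore

$$
\big\langle\|W_{\gamma'\gamma}\|_2^s\big\rangle\le\eta,\qquad \big\langle\|J\|_2^s\big\rangle\le\sum_{k=2}^{k_0}\eta^k+w^{-C}\eta^{k_0}\le3\eta^2 .\tag{20}
$$

## IV. Localization outside the window

We now include the irregular colorings, by a finite-volume iteration in the manner of Ref. [17]. Let $\Omega$ be any nonrandom finite set of segments. Define

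$$
f_\Omega(y,x)=\big\langle|G_\Omega(y,x)|^s\big\rangle ,
$$

where the average includes the colors. Equation (14) with $B=\{x,y\}$ gives $f_\Omega\le C\Lambda$.

Let $Q$ be the part of $\Omega$ within the distance $4L$ from $x$. For $y\notin Q$, Eq. (15) gives

$$
G_\Omega(y,x)=\sum_{x'\in Q,\ y'\notin Q}G_{\Omega\setminus Q}(y,y')\,W(y',x')\,G_\Omega(x',x).\tag{21}
$$

Only $CL$ adjacent pairs can contribute. We average $|G_\Omega(x',x)|^s$ over the phases on $Q$ and the amplitudes within the radius $2L$, keeping everything else fixed. The result is always at most $C\Lambda$.

Suppose that the coloring is regular for the disc centered at $x$, and let $\gamma_0$ be the loop through $x$. Use (15), average over $\gamma_0$, and apply (16) with $X$ selecting the link $x'$. A chain of at most $k_0$ steps travels no farther than $(k_0+1)(D+1)<L$, so it cannot reach $x'$. Only the remainder survives, and the average is at most $w^{-C}\eta^{k_0}$.

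The factor $G_{\Omega\setminus Q}$ is independent of the variables just averaged, and of the colors within the radius $3L$. Hence

$$
f_\Omega(y,x)\le CL\left(w^{-C}\eta^{k_0}+C\Lambda e^{-b\Lambda^2}\right)\max_{y'}f_{\Omega\setminus Q}(y,y')\le e^{-1}\max_{y'}f_{\Omega\setminus Q}(y,y').
$$

This step can be repeated $\lfloor|x-y|/5L\rfloor$ times. For $z<1$ we may then let $\Omega$ fill the plane. With $G=(1-zU)^{-1}$ we obtain

$$
\big\langle|G(y,x)|^s\big\rangle\le C\Lambda\,e^{-|x-y|/5L}.\tag{22}
$$

It remains to pass to the second moment, which we do following the idea of Ref. [18]. The distribution of $U$ is invariant under multiplication by a phase. So the left side of (8) equals $(1-z^2)\langle|G(y,x)|^2\rangle$.

Let $e_x$ be the unit vector on the link $x$, and let $W^0$ be $zU$ with the row $x$ deleted. Put $\chi=(1-W^0)^{-1}e_x$ and $(zU\chi)(x)=qe^{i\phi_x}$. Neither $\chi$ nor $q$ depends on $\phi_x$, and $\chi(x)=1$. Direct substitution and the unitarity of $U$ give

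$$
Ge_x=\frac{\chi}{1-qe^{i\phi_x}},\qquad 1-|q|^2=(1-z^2)\|\chi\|^2 .
$$

Consequently

$$
(1-z^2)\big\langle|G(y,x)|^2\big\rangle_{\phi_x}=\frac{|\chi(y)|^2}{\|\chi\|^2}\le\min\big(1,|\chi(y)|^2\big)\le2\big\langle|G(y,x)|^s\big\rangle_{\phi_x},
$$

since $|\chi(y)|\le2|G(y,x)|$. Together with (22), this proves Eq. (8).

## V. The interlayer conductance

A point contact cuts a link into a drain $o$, whose column in $W$ vanishes, and a source $i$, whose row vanishes. Place the contacts on a loop $\alpha$ of the first layer and a loop $\beta$ of the second. Let $\Omega$ be the whole sample and set $z=1$. Then $g=|G_\Omega(o_\beta,i_\alpha)|^2$.

Fix a regular coloring and put $\kappa=w/\varepsilon$, so that $p/\varepsilon^2\le\kappa^2\le4p/\varepsilon^2$. We write $\mathcal X\prec\mathcal Y$ if $\mathcal X\le\Lambda^C\mathcal Y$ with probability at least $1-C/\Lambda$. By Markov's inequality, Eqs. (14) and (20) become

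$$
\|XG^B_\Omega Y\|_1\prec\|X\|_2\|Y\|_2,\qquad \|W_{\gamma'\gamma}\|_2\prec\kappa,\qquad \|J\|_2\prec\kappa^2 .
$$

Take distinct curves $\gamma\ni x$ and $\gamma'\ni y$, and put $\Omega'=\Omega\setminus\gamma'$. By (15), $W_{\gamma'\Omega'}G_{\Omega'}e_x=(W_{\gamma'\gamma}+J)G^\gamma_{\Omega'}e_x$. Averaging over $\gamma$, and then over $\gamma'$ in the second identity (15), we find

$$
\|W_{\gamma'\Omega'}G_{\Omega'}e_x\|\prec\kappa,\qquad |G_\Omega(y,x)|\prec\kappa .\tag{23}
$$

The same holds if $\Omega$ is replaced by any union of curves containing $\gamma$ and $\gamma'$. The second estimate is the upper bound in (10).

For the lower bound we first select the loops. Let $N_0$ be the number of crossings within the distance $\xi$ of the center at which both loops extend to the distance $\xi$. By (i) and the independence of the layers, $\langle N_0\rangle\ge b\,\xi^{3/2}$. Equation (12) with $m=1,2$ gives $\langle N_0^2\rangle\le C\xi^3$. Thus, with probability at least $b$, the coloring is regular and $N_0\ge b\,\xi^{3/2}$. By (b), at most $\Lambda^C$ loops take part in these crossings. Some pair $\alpha,\beta$ therefore has

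$$
n\ge\Lambda^{-C}\xi^{3/2}
$$

common crossings.

Next we isolate the direct transitions. Let $T=W_{\beta\alpha}$ and $T'=W_{\alpha\beta}$, and let $J,J'$ be the corresponding indirect couplings through all other loops. Define

$$
F_\alpha=G^\alpha_{\Omega\setminus\beta},\qquad F_\beta=G^\beta_{\Omega\setminus\alpha},\qquad M=(T+J)F_\alpha(T'+J'),\qquad v=(T+J)F_\alpha e_{i_\alpha}.
$$

Eliminating the other loops and then $\alpha$ gives $G^\beta_\Omega=F_\beta+G^\beta_\Omega MF_\beta$. Hence

$$
G_\Omega(o_\beta,i_\alpha)=e_{o_\beta}^\dagger F_\beta TF_\alpha e_{i_\alpha}+e_{o_\beta}^\dagger F_\beta JF_\alpha e_{i_\alpha}+e_{o_\beta}^\dagger G^\beta_\Omega MF_\beta v\equiv A_0+A_1+A_2 .\tag{24}
$$

Averaging over $\alpha$ gives $\|JF_\alpha e_{i_\alpha}\|\prec\kappa^2$, $\|v\|\prec\kappa$ and $\|M\|_1\prec\kappa^2$. Under a common shift of the phases on $\beta$, these three objects acquire only a phase factor. Averaging over $\beta$ therefore gives $|A_1|\prec\kappa^2$.

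For $A_2$, use the polar decomposition to write $M=YX$ with $X=|M|^{1/2}$. Then $\|X\|_2^2=\|Y\|_2^2=\|M\|_1$, and

$$
|A_2|\le\|e_{o_\beta}^\dagger G_\Omega^\beta Y\|\;\|XF_\beta v\|\prec\kappa^3 .
$$

The main term is a sum over the $n$ crossings,

$$
A_0=\sum_{j=1}^n\lambda_j\,e^{i\theta_j+i\phi_{y_j^+}}\,F_\beta(o_\beta,y_j^+)\,F_\alpha(x_j,i_\alpha).\tag{25}
$$

Neither $F_\alpha$ nor $F_\beta$ contains $\theta_1,\dots,\theta_n$. We must check that the small loops attached to $\alpha$ and $\beta$ do not suppress these two factors.

Delete the column $x=x_j$ from $W$, and mark the resulting matrices by a tilde. This third cut divides $\alpha$ into two arcs, one containing $i_\alpha$ and the other $o_\alpha$. For $\psi=\tilde G_{\Omega\setminus\beta}e_{i_\alpha}$, conservation of flux reads

$$
1=|\psi(x)|^2+|\psi(o_\alpha)|^2+\|\tilde W_{\beta,\Omega\setminus\beta}\,\psi\|^2 .\tag{26}
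$$

The last two terms describe transfer to curves other than the initial arc. By (23) they are $\prec\kappa^2$. Since $\kappa\le\Lambda^{-a}$, we get $|\psi(x)|\ge1/2$ with probability at least $1-C/\Lambda$.

Restoring the column gives $F_\alpha(x,i_\alpha)=F_\alpha(x,x)\,\psi(x)$. Moreover $\mathrm{Re}\,F_\alpha(x,x)\ge1/2$, because $G+G^\dagger-1=G(1-WW^\dagger)G^\dagger\ge0$ for any contraction $W$. Thus $|F_\alpha(x_j,i_\alpha)|\ge1/4$ with probability at least $1-C/\Lambda$. The same bound holds for $F_\beta(o_\beta,y_j^+)$, since the transposed matrix is gauge equivalent to a network with reversed loops.

By Markov's inequality, both bounds hold for at least $3n/4$ of the crossings, with probability at least $1-C/\Lambda$. By the assumption on the median, $\lambda_j^2\ge p/10$ for at least $n/2$ of them, with probability at least $1/2$. So the sum $V$ of the squared moduli of the terms in (25) exceeds $b\,pn$ with probability at least $1/2-C/\Lambda$.

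Averaging over the $\theta_j$ alone gives $\langle|A_0|^2\rangle=V$ and $\langle|A_0|^4\rangle\le2V^2$. The Paley–Zygmund inequality then yields $|A_0|^2\ge V/2$ with conditional probability at least $1/8$. Altogether,

$$
\sqrt g\ge b\sqrt{pn}-\Lambda^C\kappa^2
$$

with probability at least $1/16-C/\Lambda>1/20$. The first term is at least $\Lambda^{-C}\kappa$, and it dominates when $a$ is large. This completes the proof of Eq. (10).

## VI. Conclusion

We have shown that, at weak coupling, the delocalized states of a double layer with smooth independent disorder are confined to the window (9). Its width relative to $\Gamma$ tends to zero with $tR_c/\Gamma l$ and $l/R_c$. Hence the plateau of Ref. [1] cannot extend parametrically below $t\sim\Gamma l/R_c$. The bound also covers the region $t<\Gamma(l/R_c)^{4/3}$, for which only a hypothetical scenario was available. Down to $t\sim\Gamma(l/R_c)^3$ the window shrinks linearly with $t$, up to logarithms.

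Equation (8) allows for a bias as well. If the Landau levels of the two layers are offset by more than the width of the window, the delocalized states are confined to two disjoint intervals, one at the center of each level.

Our picture differs from the one behind Eq. (2). Throughout its stated range, $E_c^{(1)}$ is smaller than $tR_c/l$ by a factor $(l/R_c)^{5/21}$ or more. That estimate presumes that the layers remain independent down to $E_c^{(1)}$. Equation (10) shows that their mutual conductance is already of order one, up to logarithms, at the much larger energy $tR_c/l$. This is so even when $\lambda^2=p$ at every crossing, with no touching points at all. The many weak crossings thus outweigh the few strong ones.

It also differs from the picture of Ref. [2], where the localization length is argued to be squared once the electron changes layers many times per revolution. In the network this happens at $p\,\xi^{7/4}\sim1$, far outside the window. Equation (8) excludes any enhancement beyond logarithms there. A doubling of the exponent can occur only inside the window.

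We have not proved that the window contains two distinct delocalized energies. In its interior the mixing is strong and the expansion (16) has no small parameter. Equations (8) and (10) suggest that the splitting is actually of order $tR_c/l$ for $\Gamma(l/R_c)^3\ll t\ll\Gamma l/R_c$, which would join smoothly onto the plateau. The lower half of this statement remains a conjecture.

## References

[1] A. Gramada and M. E. Raikh, arXiv:cond-mat/9609280.

[2] E. S. Sørensen and A. H. MacDonald, arXiv:cond-mat/9606006.

[3] J. T. Chalker, M. Ortuño, and A. M. Somoza, Phys. Rev. B **83**, 115317 (2011); arXiv:1101.5921.

[4] I. A. Gruzberg, A. W. W. Ludwig, and N. Read, Phys. Rev. Lett. **82**, 4524 (1999).

[5] J. Asch, O. Bourget, and A. Joye, arXiv:1112.4093.

[6] A. Joye, A. Schaefer, and S. Warzel, arXiv:2602.12760.

[7] J. T. Chalker and P. D. Coddington, J. Phys. C **21**, 2665 (1988).

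[8] H. A. Fertig and B. I. Halperin, Phys. Rev. B **36**, 7969 (1987).

[9] M. Janssen, M. Metzler, and M. R. Zirnbauer, Phys. Rev. B **59**, 15836 (1999).

[10] S. Smirnov and W. Werner, Math. Res. Lett. **8**, 729 (2001).

[11] H. Du, Y. Gao, X. Li, and Z. Zhuang, arXiv:2205.15901.

[12] H. Kesten, Commun. Math. Phys. **109**, 109 (1987).

[13] P. Nolin, Electron. J. Probab. **13**, 1562 (2008).

[14] D. Kiss, Electron. Commun. Probab. **19**, no. 32 (2014).

[15] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993).

[16] M. Aizenman, A. Elgart, S. Naboko, J. H. Schenker, and G. Stolz, Invent. Math. **163**, 343 (2006).

[17] M. Aizenman, J. H. Schenker, R. M. Friedrich, and D. Hundertmark, Commun. Math. Phys. **224**, 219 (2001).

[18] G. M. Graf, J. Stat. Phys. **75**, 337 (1994); for unitary operators, E. Hamza, A. Joye, and G. Stolz, arXiv:0903.0028.
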